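\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\B{\mathbb{B}}
\newcommand\C{\mathbb{C}}
\newcommand\D{\mathbb{D}}
\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\CP{\mathbb{CP}}
\renewcommand\P{\mathbb{P}}
\newcommand\cd{\overline{\D}}
\newcommand\Ascr{\mathscr{A}}
\newcommand\Cscr{\mathscr{C}}
\newcommand\Kcal{\mathcal{K}}
\newcommand\Tcal{\mathcal{T}}
\newcommand\di{\partial}
\newcommand\wt{\widetilde}
\newcommand\wh{\widehat}
\newcommand\dist{\mathrm{dist}}
\newcommand\Hess{\mathrm{Hess}}
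\newcommand\Ric{\mathrm{Ric}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\begin{center}
{\bf\LARGE Proper superminimal surfaces of given conformal types with real analytic boundaries}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{5mm}

\begin{quote}
{\small
\noindent{\bf Abstract}\ \
Let $M$ be a bordered Riemann surface. We show that every smooth conformal superminimal
immersion of $\overline M$ into the hyperbolic space $H^4$ is a locally uniform limit of proper
ones which extend to real analytic immersions of $\overline M$ into the closed ball. The complex
structure of $M$ is not changed. A Riemann surface of finite topological type occurs as a proper
superminimal surface in $H^4$ if and only if it has no punctures. We also obtain approximation by
proper superminimal surfaces in self-dual Einstein four-manifolds exhausted by $2$-convex domains,
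including the metrics of Hitchin and Biquard on the ball. The main tool is an exact solution of a
nonlinear Riemann-Hilbert problem for holomorphic Legendrian curves.

\smallskip
\noindent{\bf Keywords}\ \ superminimal surface, hyperbolic space, self-dual Einstein manifold,
holomorphic Legendrian curve, Riemann-Hilbert problem

\smallskip
\noindent{\bf MSC (2020):}\ \ Primary 53A10, 53C28. Secondary 30E25, 32E30, 53C25.
}
\end{quote}

\section{Introduction}

Let $(X,g)$ be an oriented Riemannian four-manifold. An oriented two-plane in $T_qX$ is an oriented
complex line for exactly two orthogonal complex structures on $T_qX$, one for each orientation of
$X$. Hence, an oriented immersed surface in $X$ carries two fields of complex structures. The surface
is {\em superminimal} if one of them is parallel along it, and its {\em spin} tells which one. Such
surfaces are minimal. Bryant \cite{Bryant} described those in $S^4$ by holomorphic Legendrian curves
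in $\CP^3$. Friedrich \cite{Friedrich84,Friedrich97} extended this description to all $X$ and
related it to the classical condition on the second fundamental form.

We use the Poincar\'e model of the hyperbolic space $H^4$ on the unit ball $\B\subset\R^4$.
A {\em bordered Riemann surface} is the interior $M$ of a compact connected Riemann surface
$\overline M$ with nonempty smooth boundary $bM$. We view $M$ as a domain in its Schottky double, so
$bM$ is real analytic.

Forstneri\v c \cite[Theorem 1.2]{F} proved that every smooth conformal superminimal immersion
$\overline M\to H^4$ can be approximated, with jet interpolation, by proper ones $M\to H^4$.
He asked three questions. Can the proper maps be chosen continuous or smooth up to $bM$?
Can $M$ have punctures? Does the theorem hold for the self-dual Einstein metrics on $\B$ found by
Graham and Lee \cite{GL}, Hitchin \cite{Hitchin}, and Biquard \cite{Biquard}? As far as we know,
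these questions have remained open. Our main result answers the first one with the best possible
regularity.

\begin{theorem}\label{th:main}
Let $M$ be a bordered Riemann surface and $f:\overline M\to H^4$ a smooth conformal superminimal
immersion. Then $f$ can be approximated uniformly on compacts in $M$ by real analytic immersions
$\tilde f:\overline M\to\overline\B$ such that $\tilde f|_M$ is a proper conformal superminimal
immersion into $H^4$ and $\tilde f$ meets the sphere $b\B$ orthogonally along $bM$.
We may also prescribe that $\tilde f$ has the same $k$-jet as $f$ at finitely many given points
of $M$, for any $k\in\N$.
\end{theorem}

Superminimal surfaces with smooth boundary in $b\B$ were previously obtained by cutting compact
Legendrian curves in $\CP^3$, which gives no control of the conformal type \cite[Sect.\ 1]{F}.

We now pass to other metrics. By a {\em self-dual Einstein four-manifold} we mean a connected
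oriented Einstein four-manifold of nonzero scalar curvature for which one half of the Weyl tensor
vanishes. On such a manifold we only consider the spin whose twistor space is integrable; on $H^4$
this covers both spins. The manifold $X$ is {\em conformally compact} if it is the interior of a
compact manifold $\overline X$ with a boundary defining function $\phi$, positive on $X$, such that
$\bar g=\phi^2g$ extends to a smooth metric on $\overline X$. The compactification is
{\em real analytic} if $\overline X$, $\phi$ and $\bar g$ are real analytic. This holds for convex
cocompact hyperbolic manifolds and for Pedersen's metrics \cite{Pedersen}.

\begin{definition}\label{def:2convex}
A {\em $2$-convex exhaustion} of a noncompact Riemannian manifold $X$ is a proper continuous function
$\varrho:X\to[0,\infty)$ which is smooth and noncritical on $\{\varrho>0\}$, and whose Hessian has
positive trace on every two-plane tangent to a level set $\{\varrho=c\}$, $c>0$.
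The compact set $K=\varrho^{-1}(0)$ is its {\em core}.
\end{definition}

Every conformally compact Einstein manifold has such an exhaustion; see Sect.\ \ref{sec:CC}.

\begin{theorem}\label{th:general}
Let $X$ be a self-dual Einstein four-manifold having a $2$-convex exhaustion with core $K$. Let $M$
be a bordered Riemann surface and $f:\overline M\to X$ a smooth conformal superminimal immersion.
Assume that $f(bM)\cap K=\varnothing$, or that $K$ is a submanifold of dimension at most two.
\begin{enumerate}[\rm (a)]
\item The map $f$ can be approximated uniformly on compacts in $M$, with finite order interpolation
at finitely many points, by proper conformal superminimal immersions $\tilde f:M\to X$.
\item If $X$ has a real analytic conformal compactification, then $\tilde f$ can be chosen to extend
to a real analytic immersion $\overline M\to\overline X$ meeting the boundary of $\overline X$
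orthogonally.
\end{enumerate}
\end{theorem}

The hypothesis on $K$ cannot be omitted, and the bound on its dimension is sharp: part (a) fails for
a convex cocompact hyperbolic manifold whose core is a hypersurface (Example \ref{ex:sharp}).
The following corollary answers the third question. Here $\sigma_1,\sigma_2,\sigma_3$ is the standard
left invariant orthonormal coframe on the unit sphere $S^3=\mathrm{SU}(2)$.

\begin{corollary}\label{cor:ball}
Let $g$ be a complete self-dual Einstein metric on $\B$ of negative scalar curvature. Assume that
$g$ has nonpositive sectional curvature, or that it has the form
\begin{equation}\label{eq:diag}
	g=dt^2+a_1(t)^2\sigma_1^2+a_2(t)^2\sigma_2^2+a_3(t)^2\sigma_3^2,
\end{equation}
where $t$ is the distance from the centre. Then the conclusion of Theorem \ref{th:general}\,(a)
holds for every smooth conformal superminimal immersion $f:\overline M\to(\B,g)$.
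\end{corollary}

The first case contains the complex hyperbolic plane. It also contains the self-dual metrics in
\cite{GL,Biquard}, which are small perturbations of the hyperbolic metric and hence negatively
curved. The second case contains all of Hitchin's metrics on the ball.

Our last result concerns conformal types, and it answers the second question in the negative.

\begin{theorem}\label{th:types}
Let $X$ be a conformally compact self-dual Einstein four-manifold, such as $H^4$.
\begin{enumerate}[\rm (a)]
\item Let $M$ be a domain in a compact Riemann surface whose complement is a nonempty union of at
most countably many pairwise disjoint closed discs with real analytic boundaries. Then there is a
proper conformal superminimal immersion $M\to X$.
\item A Riemann surface with a puncture has no proper conformal minimal immersion into $X$.
\end{enumerate}
In particular, an open Riemann surface of finite topological type admits a proper conformal
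superminimal immersion into $X$ if and only if it has no punctures.
\end{theorem}

Part (b) is an elementary application of the maximum principle. The surfaces in part (a) are of the
kind treated by Alarc\'on and Forstneri\v c \cite{AF21} in the Calabi-Yau problem.

We now describe the method and its sources. As in \cite{F}, we work with Legendrian curves in the
twistor space. Given such a curve and Legendrian discs $h(u,\cdot)$ centred at its boundary points,
the classical Riemann-Hilbert modification replaces it near the boundary by $u\mapsto h(u,u^N)$ for
large $N$. Alarc\'on, Forstneri\v c and L\'opez \cite{AFL} showed that in $\C^{2n+1}$ the
resulting failure of the Legendrian condition can be corrected by a small change. This was extended
to small discs in any contact manifold in \cite{AF19}, and to projective spaces in \cite{F}.
Svetina \cite{Svetina} used it to construct proper Legendrian curves in convex domains.
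In Sect.\ \ref{sec:RH} we give a construction which allows large discs in any complex contact
threefold, and in which $u^N$ is replaced by a holomorphic function $v$ given only on a collar of $bM$.

This freedom is used in Sect.\ \ref{sec:exact}. We take $v=u^Ne^w$ and find $w$ by a fixed point
argument so that the boundary condition holds exactly. Since $w$ only needs to be defined on a
collar, it is subject to no period conditions. Exact solutions of Riemann-Hilbert problems for
holomorphic maps were obtained by Forstneri\v c and Globevnik \cite{FG}, \v Cerne \cite{Cerne},
and \v Cerne and Flores \cite{CF}; the idea of correcting an approximate solution with a large
winding number appears in \cite{Cerne}. Theorem \ref{th:main} follows from a single modification of
this kind. The other results are proved in Sections \ref{sec:proper}--\ref{sec:ball}.

Two problems remain open. We do not know whether Theorem \ref{th:general}\,(b) has an analogue for
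compactifications which are merely smooth. We also do not know which Riemann surfaces of infinite
topological type, beyond those in Theorem \ref{th:types}, occur.

\section{Twistor spaces and Legendrian curves}\label{sec:twistor}

Let $X$ be a self-dual Einstein four-manifold and $\pi:Z\to X$ its integrable twistor space. A point
$J\in\pi^{-1}(q)$ is an orthogonal complex structure on $T_qX$ inducing a fixed orientation.
Let $\xi\subset TZ$ be the horizontal bundle of the Levi-Civita connection. The following facts are
due to \cite{AHS,Bryant,ES,Friedrich84}; see the summary in \cite[Sect.\ 3]{F}.
\begin{enumerate}[\rm (T1)]
\item The complex structure of $Z$ depends only on the conformal class of $g$, and its integrability
only requires the condition on the Weyl tensor. The fibres of $\pi$ are rational curves, and
$d\pi_J:T_JZ\to(T_qX,J)$ is complex linear.
\item The bundle $\xi$ is a holomorphic contact subbundle of $TZ$.
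\item The map $F\mapsto\pi\circ F$ is a bijection from holomorphic Legendrian (that is, tangent to
$\xi$) immersions of a Riemann surface into $Z$ onto its conformal superminimal immersions into $X$.
The inverse map is given by the tangent planes.
\end{enumerate}
If $f$ is a conformal minimal immersion with $f^*g=\lambda^2|du|^2$ and $\psi$ is a smooth function
on $X$, then
\begin{equation}\label{eq:laplace}
	\Delta(\psi\circ f)=\lambda^2\,\mathrm{tr}\bigl(\Hess\,\psi|_{df(TM)}\bigr).
\end{equation}

We write $\Ascr^m(L)$ for the space of $\Cscr^m$ functions on a compact domain $L$ which are
holomorphic in its interior. A {\em Legendrian immersion of $\overline M$} is understood to be
holomorphic on a neighbourhood of $\overline M$. We fix a finite set $P\subset M$ and $k\in\N$, and
say that one map {\em interpolates} another if their $k$-jets agree on $P$.

We use two known results on a complex contact threefold $(Z,\xi)$.

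\begin{theorem}[{\cite[Theorem 1.2]{FMerg}}]\label{th:Mergelyan}
A Legendrian immersion $\overline M\to Z$ which is only of class $\Ascr^4(\overline M)$ can be
approximated in $\Cscr^2(\overline M)$ by Legendrian immersions which are holomorphic near
$\overline M$ and interpolate it.
\end{theorem}

Thus, in Theorems \ref{th:main} and \ref{th:general} we may assume that $f=\pi\circ F$, where $F$ is
a holomorphic Legendrian immersion on an open Riemann surface $R\supset\overline M$. We take for $R$
a collar neighbourhood of $\overline M$, and we choose a holomorphic immersion $\tau:R\to\C$
\cite{GN}.

\begin{theorem}[{\cite[Theorem 1.1]{AF19}}]\label{th:Darboux}
There is a holomorphic immersion $\Phi(u,p,y)$ from a neighbourhood of $R\times\{0\}$ in
$R\times\C^2$ into $Z$ such that $\Phi(u,0,0)=F(u)$ and $\Phi^*\xi=\ker(dy-p\,d\tau)$.
\end{theorem}

For small $x_1\in\C$, let $u\oplus x_1$ be the point near $u$ at which $\tau$ equals $\tau(u)+x_1$.
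Write $\zeta=(x,y)=(x_1,x_2,y)\in\C^3$ and put $S(u,\zeta)=\Phi(u\oplus x_1,x_2,y)$. Then
$S(u,0)=F(u)$, each map $S(u,\cdot)$ is biholomorphic near $0$, and
\begin{equation}\label{eq:S}
	S^*\xi=\ker\bigl(dy-x_2(d\tau+dx_1)\bigr).
\end{equation}

\begin{lemma}\label{lem:GP}
Let $\Sigma$ be a smooth submanifold of real codimension at least two in the bundle $\P(\xi)$ of
complex lines in $\xi$. Every Legendrian immersion $F$ of $\overline M$ can be approximated in
$\Cscr^1(\overline M)$, with interpolation, by Legendrian immersions whose tangent lines at the
points of $bM$ do not belong to $\Sigma$.
\end{lemma}

\begin{proof}
Choose a finite dimensional space $W$ of holomorphic functions on $R$ which vanish to order $k+2$ on
$P$ and realise every $2$-jet at every point of $bM$. Let primes denote $d/d\tau$. For small
$(\psi_1,\psi_2)\in W^2$, the map
\[
	u\longmapsto\Phi\bigl(\hat u,\psi_2'(\hat u),\psi_2(\hat u)\bigr),\qquad \hat u=u\oplus\psi_1(u),
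\]
is a Legendrian immersion interpolating $F$. In the local coordinates $(\tau,p,y,dp/d\tau)$ on
$\P(\xi)$, its tangent line at $u$ is
$(\tau(\hat u),\psi_2'(\hat u),\psi_2(\hat u),\psi_2''(\hat u))$.
For fixed $u\in bM$ this is a submersive function of $(\psi_1,\psi_2)$ near $0$.
Since $\dim bM=1$, the transversality theorem shows that a generic pair will do.
\end{proof}

\section{The Riemann-Hilbert method in complex contact threefolds}\label{sec:RH}

In this section and the next, $Z$ is a complex threefold, $\xi\subset TZ$ is a holomorphic subbundle
of rank two, and $F$ is a Legendrian immersion of $\overline M$ near whose image $\xi$ is contact.

Near each component of $bM$ we choose a holomorphic coordinate $u$ which identifies this component
with the unit circle and $M$ with the side $|u|<1$. All constructions in this coordinate are made at
all components simultaneously. For $r<1$ close to $1$ we put
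\begin{gather*}
	A=\{r^2\le|u|\le1/r\},\qquad A_-=A\cap\overline M,\\
	M_0=\overline M\setminus\{r<|u|\le1\},\qquad E=M_0\cap A=\{r^2\le|u|\le r\}.
\end{gather*}
We take $r$ so close to $1$ that $A\subset R\setminus P$.

\begin{definition}\label{def:family}
An {\em admissible family of discs} along $F$ is a real analytic map $h(u,v)\in Z$, defined for
$u\in bM$ and $v$ in a disc of radius greater than $1$ around $0\in\C$, with the following properties.
Each $h(u,\cdot)$ is a holomorphic Legendrian immersion, $h(u,0)=F(u)$, and the vectors $F'(u)$ and
$\di_vh(u,0)$ are linearly independent over $\C$.
\end{definition}

\begin{theorem}\label{th:RH}
Let $h$ be an admissible family of discs along $F$, and let $\epsilon>0$. For every $r<1$ close
enough to $1$ there is a Legendrian immersion $\wt F$ of $\overline M$ interpolating $F$ such that
\begin{enumerate}[\rm (i)]
\item $\wt F$ is $\epsilon$-close to $F$ in $\Cscr^1(M_0)$,
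\item $\dist(\wt F(u),h(u,b\D))<\epsilon$ for $u\in bM$, and
\item $\dist(\wt F(u),h(u/|u|,\cd))<\epsilon$ for $u\in A_-$.
\end{enumerate}
\end{theorem}

We prove this in three lemmas, which will be used again in Sect.\ \ref{sec:exact}.
Being real analytic, $h$ extends holomorphically to a neighbourhood of $A\times\ell\cd$ for some
$\ell>1$ and all $r$ close to $1$. The conditions of Definition \ref{def:family} persist for
$u\in A$, by the identity principle and continuity. Fix such an $r$.

\begin{lemma}\label{lem:chart}
There is a holomorphic map $G(u,v,\zeta)\in Z$ on a neighbourhood of $A\times\ell\cd\times\{0\}$ such
that $G(u,v,0)=h(u,v)$, $G(u,0,\zeta)=S(u,\zeta)$, the differential $\di_\zeta G$ is invertible, and
\begin{equation}\label{eq:G}
	G^*\xi=\ker(dy-a\,du-b\cdot dx).
\end{equation}
Here $a$ and $b=(b_1,b_2)$ are holomorphic functions of $(u,v,\zeta)$, and $a(u,0,0)=0$.
\end{lemma}

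\begin{proof}
Holomorphic vector bundles over the product of an annulus and a disc are trivial. Hence $h^*TZ$ has
a holomorphic frame whose first two vectors span $h^*\xi$. The graph of $h$ has a Stein neighbourhood
\cite{Siu}, to which the frame extends as three holomorphic vector fields tangent to $Z$.
Composing their flows gives a map $G^0(u,v,\zeta)$ with $G^0(u,v,0)=h(u,v)$ and $\di_\zeta G^0$
invertible. Set
\[
	G^1(u,v,\cdot)=G^0(u,v,\cdot)\circ G^0(u,0,\cdot)^{-1}\circ S(u,\cdot).
\]
The differentials of $G^0(u,v,\cdot)$ and $S(u,\cdot)$ at $0$ map the plane $\{y=0\}$ onto $\xi$, so
the same holds for $G^1$. Thus, near $\zeta=0$ we have
\[
	(G^1)^*\xi=\ker(dy-a^1du-b^1\cdot dx-e\,dv).
\]
Here $e(u,v,0)=0$, because the discs $h(u,\cdot)$ are Legendrian. Let $Y(u,v,x,y)$ solve
$\di_vY=e(u,v,x,Y)$ with $Y|_{v=0}=y$. For $\zeta=0$ the solution is zero, so for small $\zeta$ it
exists near $\ell\cd$, and $\di_yY\ne0$. Put $G(u,v,x,y)=G^1(u,v,x,Y)$. Then $\di_vG\in\xi$ and
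$\di_yG\notin\xi$, which gives \eqref{eq:G}. Finally, $a(u,0,0)=0$ since $F$ is Legendrian.
\end{proof}

The form in \eqref{eq:G} does not contain $dv$. Hence, for any holomorphic functions $v,x,y$ of $u$,
the curve $G(u,v,x,y)$ is Legendrian if and only if
\begin{equation}\label{eq:ODE}
	y'=a(u,v,x,y)+b(u,v,x,y)\cdot x'.
\end{equation}
For $v\in\Ascr^1(A_-)$ we put
\[
	\kappa(v)=\|v\|_{\Cscr^1(E)}+\max_{|u|=1}\int_{r^2}^1|v(tu)|\,dt.
\]
Below, $C$ and $c$ denote positive constants which may change from line to line. They depend on
$F,h,r,P,k$, but not on $v$ or on the integer $N$.

\begin{lemma}\label{lem:glue}
To every $v\in\Ascr^1(A_-)$ with $|v|\le\ell$ and $\kappa(v)$ small enough one can assign a
Legendrian map $F_v:\overline M\to Z$ of class $\Ascr^1$ with the following properties.
\begin{enumerate}[\rm (i)]
\item On $M_0$ we have $F_v(u)=S(u,\zeta^0(u))$, where $\|\zeta^0\|_{\Cscr^1(M_0)}\le C\kappa(v)$.
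Moreover, $F_v$ interpolates $F$.
\item On $A_-$ we have $F_v=G(u,v,x,y)$, where $x\in\Ascr^1(A)^2$ and $y\in\Ascr^1(A_-)$ satisfy
\eqref{eq:ODE} and $\|x\|_{\Cscr^1(A)}+\|y\|_{\Cscr^0(A_-)}\le C\kappa(v)$.
\item In the supremum norm, $x$ and $y$ depend continuously on $v\in\Ascr^1(A_-)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\in E$ and small $v,\zeta$, define a holomorphic map $T=(T_x,T_y)$ by
$G(u,v,T(u,v,\zeta))=S(u,\zeta)$. Then $T(u,0,\zeta)=\zeta$.
Let $\Ascr^m_j\subset\Ascr^m(M_0)$ be the subspace of functions with zeros of order at least $j$ on
$P$. We seek $\zeta^0=(x^0,y^0)\in(\Ascr^1_{k+1})^2\times\Ascr^1_{k+2}$ and $x\in\Ascr^1(A)^2$ which
annihilate
\begin{equation}\label{eq:system}
	\Bigl(\frac{dy^0}{d\tau}-x_2^0\Bigl(1+\frac{dx_1^0}{d\tau}\Bigr),\ \ x|_E-T_x(u,v,\zeta^0)\Bigr)
	\in\Ascr^0_{k+1}\times\Ascr^1(E)^2.
\end{equation}
This expression is a holomorphic function of $(v|_E,\zeta^0,x)$ near the origin of a Banach space,
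and it vanishes at the origin. Its derivative there with respect to $(\zeta^0,x)$ is
\[
	(\zeta^0,x)\longmapsto\bigl(dy^0/d\tau-x_2^0,\ (x-x^0)|_E\bigr).
\]
We construct a bounded right inverse of this operator.

Let $(\chi,e)$ be given in the target space. Take the Cauchy integrals of $e$ over the outer and
the inner boundary of $E$, using a Cauchy kernel on $R$ \cite{BS}. This gives $e=x-x^0$ on $E$ with
$x\in\Ascr^1(A)^2$ and $x^0\in\Ascr^1(M_0)^2$. (Near each boundary circle of $E$ one of the integrals
is holomorphic, so the other one is as regular as $e$.) By adding the same holomorphic map on $R$ to
both terms we arrange that $x^0\in(\Ascr^1_{k+1})^2$.

Next, choose a holomorphic $1$-form $\omega$ on $R$ with the same periods as $(\chi+x^0_2)d\tau$
\cite{BS}. Let $y_1$ be a primitive of $(\chi+x^0_2)d\tau-\omega$ on $M_0$, and choose a holomorphic
function $\psi$ on $R$ such that $y^0=y_1-\psi\in\Ascr^1_{k+2}$. The function
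$\mu=(\omega+d\psi)/d\tau$ is holomorphic on $R$, and it equals $\chi+x_2^0-dy^0/d\tau$ on $M_0$. So it
vanishes to order $k+1$ on $P$. Subtracting $\mu$ from both $x_2^0$ and $x_2$ gives a preimage of
$(\chi,e)$. The corrections involve only finitely many periods and jets, so they can be chosen to
depend linearly and continuously on $(\chi,e)$.

The implicit function theorem now gives a zero $(\zeta^0,x)$ of \eqref{eq:system} which depends
continuously on $v$ and has norm at most $C\|v\|_{\Cscr^1(E)}$. By \eqref{eq:S}, the curve
$S(u,\zeta^0)$ is Legendrian on $M_0$. On $E$ it equals $G(u,v,x,y)$ with $y=T_y(u,v,\zeta^0)$.
Hence $y$ solves \eqref{eq:ODE} on $E$, and $|y|\le C\kappa(v)$ there.

It remains to continue $y$ to $A_-$. As long as $(x,y)$ stays in a fixed small ball, the equation
and the condition $a(u,0,0)=0$ give
\begin{equation}\label{eq:yprime}
	|y'|\le C\bigl(|v|+|y|+\kappa(v)\bigr).
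\end{equation}
Gronwall's inequality along the radii yields $|y|\le C\kappa(v)$. So, for small $\kappa(v)$, the
solution does not leave this ball. By local existence and uniqueness it continues to a single valued
holomorphic function on $\{r^2<|u|<1\}$. It is Lipschitz by \eqref{eq:yprime}, and hence of class
$\Ascr^1(A_-)$ by \eqref{eq:ODE}. Gronwall's inequality also gives (iii).
\end{proof}

For $N\in\N$ and a holomorphic function $w=\sum_{n\ge0}w_nu^n$ on $\D$ we put
\[
	\|w\|_N^2=\sum_{n\ge0}\bigl(1+n^4/N^4\bigr)|w_n|^2,\qquad
	\Kcal_N=\bigl\{w:\|w\|_N\le N^{-3/4}\bigr\}.
\]
(We take one such function for each component of $bM$.) The Cauchy-Schwarz inequality gives
$\sum|w_n|\le CN^{1/2}\|w\|_N$ and $\sum n|w_n|\le CN^{3/2}\|w\|_N$, and it bounds the tails of these
series uniformly on $\Kcal_N$. Hence $\Kcal_N$ is a compact convex subset of $\Ascr^1(\cd)$, and
\begin{equation}\label{eq:w}
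	|w|\le CN^{-1/4},\qquad |w'|\le CN^{3/4}\qquad\text{for } w\in\Kcal_N.
\end{equation}

\begin{lemma}\label{lem:N}
For large $N$ and all $w\in\Kcal_N$, Lemma \ref{lem:glue} applies to $v=u^Ne^w$ with
$\kappa(v)\le C/N$, and $F_v$ is an immersion on $\overline M$. On $A_-$ the function $\zeta=(x,y)$
satisfies
\begin{equation}\label{eq:est}
	|\zeta|\le C/N,\qquad|\zeta'|\le C(|v|+1/N),\qquad uv'=\bigl(N+O(N^{3/4})\bigr)v.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:w} we have $|v|\le\ell|u|^N$ for large $N$, and the last formula in \eqref{eq:est}
holds. Hence $\kappa(v)\le C(Nr^N+1/N)\le C/N$. The other estimates follow from Lemma \ref{lem:glue}
and \eqref{eq:yprime}. On $M_0$ the map $F_v$ is $\Cscr^1$-close to $F$, so it is an immersion.
On $A_-$ we have
\[
	(\di_\zeta G)^{-1}F_v'=\mathbf p+v'\mathbf q+\zeta',\qquad
	\mathbf p=(\di_\zeta G)^{-1}\di_uG,\quad \mathbf q=(\di_\zeta G)^{-1}\di_vG.
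\]
The vectors $\mathbf p,\mathbf q$ are independent when $v=0$ and $\zeta=0$. So there are $\eta,c>0$
such that $|\mathbf p+\lambda\mathbf q|\ge c$ for all $\lambda\in\C$ when $|v|,|\zeta|\le\eta$.
After decreasing $\eta$, \eqref{eq:est} gives $|\zeta'|<c$ where $|v|\le\eta$, if $N$ is large.
Hence $F_v'\ne0$ there. Where $|v|\ge\eta$ we have $|v'|\ge N\eta/2$, while $\mathbf p$ and $\zeta'$
are bounded. Moreover, $|\mathbf q|$ is bounded below since the discs are immersed.
Thus $F'_v\ne0$ there as well for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:RH}]
Take $r$ so close to $1$ that $\dist(h(u,v),h(u/|u|,v))<\epsilon/2$ on $A_-\times\cd$, and let
$\wt F=F_v$ for $v=u^N$. Since $v$ and $x$ are holomorphic across $bM$, so is the solution $y$ of
\eqref{eq:ODE}, and hence so is $\wt F$. On $A_-$ the point $\wt F(u)$ lies within $C/N$ of
$h(u,u^N)$. All conditions therefore hold for large $N$.
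\end{proof}

\section{An exact Riemann-Hilbert problem and proof of Theorem \ref{th:main}}\label{sec:exact}

\begin{theorem}\label{th:exact}
Let $\rho$ be a real analytic function on $Z$ with $\rho\circ F<0$ on $\overline M$. Let $h$ be an
admissible family of discs along $F$ such that, for all $u\in bM$,
\begin{equation}\label{eq:discs}
	\rho\circ h<0\ \text{ if }|v|<1,\qquad
	\rho\circ h=0\ \text{ and }\ \di_v(\rho\circ h)\ne0\ \text{ if }|v|=1.
\end{equation}
Then $F$ can be approximated uniformly on compacts in $M$, with interpolation, by Legendrian
immersions $\wt F$ which are holomorphic on a neighbourhood of $\overline M$ and satisfy
\[
	\rho\circ\wt F<0\ \text{ on }M,\qquad
	\rho\circ\wt F=0\ \text{ and }\ d(\rho\circ\wt F)\ne0\ \text{ on }bM.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:discs}, the number $v\,\di_v(\rho\circ h)$ is positive when $|u|=|v|=1$. Choose
$\eta\in(0,\min\{1,\ell-1\})$, $c>0$, and then $r$ so close to $1$ that for all $u\in A_-$ we have
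\begin{equation}\label{eq:eta}
	\rho\circ h\le-c\ \text{ if }|v|\le1-\eta,\qquad
	\Re\bigl(v\,\di_v(\rho\circ h)\bigr)\ge c\ \text{ if }\bigl||v|-1\bigr|\le\eta.
\end{equation}
We also ensure that $M_0$ contains a given compact subset of $M$. We shall take $\wt F=F_v$ with
$v=u^Ne^w$, for a large $N$ and a suitable $w\in\Kcal_N$. Approximation, interpolation and the
immersion property then follow from Lemmas \ref{lem:glue} and \ref{lem:N}.

\smallskip
\noindent{\em Step 1: the boundary condition.}
For $u=e^{i\theta}\in bM$, $\varphi\in\R$ and small $\zeta$, the equation
$\rho(G(u,e^{s+i\varphi},\zeta))=0$ has a unique small real solution $s=s(\theta,\varphi,\zeta)$.
The function $s$ is smooth and periodic in $\theta$ and $\varphi$, and $s(\theta,\varphi,0)=0$.
Hence $s$ and its derivatives with respect to $\theta$ and $\varphi$ are $O(|\zeta|)$.

Given $w\in\Kcal_N$, let $\zeta=(x,y)$ be the function associated with $v=u^Ne^w$. On $bM$ put
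\[
	\varphi=N\theta+\Im w,\qquad e(\theta)=s\bigl(\theta,\varphi(\theta),\zeta(e^{i\theta})\bigr).
\]
Let $\Tcal w$ be the holomorphic function on $\D$ whose real part has boundary values $e$ and whose
value at $0$ is real. If $\Tcal w=w$, then $v=e^{s+i\varphi}$ on $bM$, so $\rho\circ F_v=0$ on $bM$.

We claim that $\Tcal(\Kcal_N)\subset\Kcal_N$ for large $N$. Denote $\theta$-derivatives by dots and
the $L^2$ norm on the circle by $\|\cdot\|_2$. By \eqref{eq:w} and the definition of $\Kcal_N$,
\[
	|\dot\varphi|+|\dot v|\le CN,\qquad \|\ddot\varphi\|_2\le CN^{5/4}.
\]
Since $bM$ lies in the interior of $A$, Cauchy's estimates give $\|x\|_{\Cscr^3(bM)}\le C/N$.
Using \eqref{eq:est} and differentiating \eqref{eq:ODE} once along the circle, we obtain
\[
	|\zeta|\le C/N,\qquad|\dot\zeta|\le C,\qquad|\ddot\zeta|\le CN.
\]
The chain rule now gives $|e|\le C/N$ and
\[
	|\ddot e|\le C\Bigl(|\zeta|\bigl(1+|\dot\varphi|^2+|\ddot\varphi|\bigr)
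	+|\dot\zeta|\bigl(1+|\dot\varphi|+|\dot\zeta|\bigr)+|\ddot\zeta|\Bigr).
\]
Thus $\|\ddot e\|_2\le CN$. By Parseval's identity,
\[
	\|\Tcal w\|_N\le C\bigl(\|e\|_2+N^{-2}\|\ddot e\|_2\bigr)\le C/N.
\]
This is less than $N^{-3/4}$ for large $N$, which proves the claim.

If $w_j\to w$ in $\Kcal_N\subset\Ascr^1(\cd)$, then the corresponding functions $e_j$ converge
uniformly by Lemma \ref{lem:glue}\,(iii). So $\Tcal w_j\to\Tcal w$ in $L^2$ on the circle, and hence
in $\Ascr^1(\cd)$ by the compactness of $\Kcal_N$. By Schauder's theorem, $\Tcal$ has a fixed
point $w$. Let $\wt F=F_v$ be the corresponding curve.

\smallskip
\noindent{\em Step 2: the interior and transversality.}
For large $N$ we have $\rho\circ\wt F<0$ on $M_0$. By \eqref{eq:est} and \eqref{eq:eta}, the same
holds at the points of $A_-$ where $|v|\le1-\eta$. The function $|v|$ increases along each radius, by
\eqref{eq:est}. So the remaining points of a radius form an interval ending on $bM$, on which
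$||v|-1|\le\eta$. On this interval, \eqref{eq:est} and \eqref{eq:eta} give
\[
	|u|\,\frac{\di(\rho\circ\wt F)}{\di|u|}
	=2\Re\bigl(uv'\,\di_v(\rho\circ G)\bigr)+O(1)\ge N\bigl(2c-o(1)\bigr)>0.
\]
Since $\rho\circ\wt F$ vanishes on $bM$, it is negative on $M$ and noncritical on $bM$.

\smallskip
\noindent{\em Step 3: continuation across the boundary.}
We know that $x$ is holomorphic across $bM$, and we must prove the same for $v$ and $y$.
Fix $u_0\in bM$. Since $\rho$ is real analytic and $\bar u=1/u$ on $bM$, the boundary condition near
$u_0$ has the form $\mathcal R(u,v,y,\bar v,\bar y)=0$, where $\mathcal R$ is holomorphic in five
variables. Its derivative in the second variable is $\di_v(\rho\circ G)\ne0$. Hence there is a
holomorphic function $V$ such that
\[
	v=V(u,y,\bar v,\bar y)\quad\text{on } bM \text{ near } u_0.
\]
Let $U\subset\{|u|\ge1\}$ be a small closed half-disc centred at $u_0$ in the coordinate $\log u$.
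The functions $v^*(u)=\overline{v(1/\bar u)}$ and $y^*(u)=\overline{y(1/\bar u)}$ belong to
$\Ascr^0(U)$ and equal $\bar v$ and $\bar y$ on $U\cap bM$. Consider the initial value problem
\[
	Y'=a(u,\hat v,x,Y)+b(u,\hat v,x,Y)\cdot x',\qquad
	\hat v=V(u,Y,v^*,y^*),\qquad Y(u_0)=y(u_0).
\]
If $U$ is small enough, Picard iteration in $\Ascr^0(U)$ gives a solution $Y$. On the arc $U\cap bM$,
the functions $Y$ and $y$ solve the same initial value problem. So $Y=y$ and $\hat v=v$ on this arc.
By Morera's theorem, $Y$ and $\hat v$ continue $y$ and $v$ holomorphically across it.
Thus $\wt F$ is holomorphic near $\overline M$, and it is Legendrian by the identity principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
A reflection of $\B$ interchanges the two spins, so we only need to treat one of them. On $\C^4$ put
\[
	\langle z,z'\rangle=z_1\bar z'_1+z_2\bar z'_2-z_3\bar z'_3-z_4\bar z'_4,\qquad
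	\omega(z,z')=z_1z'_2-z_2z'_1-z_3z'_4+z_4z'_3.
\]
The twistor space of $H^4$ is the domain $\{\langle z,z\rangle>0\}\subset\CP^3$ with
$\xi=\ker\omega(z,dz)$. The twistor projection extends to a real analytic map $\pi:\CP^3\to S^4$ with
$|\pi(z)|^2=(|z_3|^2+|z_4|^2)/(|z_1|^2+|z_2|^2)$; see \cite[Sect.\ 3]{F}. We apply
Theorem \ref{th:exact} on $\CP^3$ with $\rho=-\langle z,z\rangle/|z|^2$.

On $bM$ write $F=[\mathbf a]$, where $\mathbf a$ is real analytic and
$\langle\mathbf a,\mathbf a\rangle=1$. With $\mathsf jz=(-\bar z_2,\bar z_1,-\bar z_4,\bar z_3)$ we
have $\omega(z,z')=\langle z',\mathsf jz\rangle$. Hence $\mathbf a$ and $\mathsf j\mathbf a$ are
orthonormal. Their orthogonal complement is a negative definite plane, which projects isomorphically
onto $\xi_{[\mathbf a]}$. Let $\mathbf b(u)$ be a vector in this plane which is orthogonal to the
vector representing $F'(u)$ and satisfies $\langle\mathbf b,\mathbf b\rangle=-1$. It can be chosen
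real analytic in $u$, since complex line bundles over circles are trivial. Put
\[
	h(u,v)=[\mathbf a(u)+v\,\mathbf b(u)].
\]
These discs are Legendrian since $\omega(\mathbf a,\mathbf b)=0$, so $h$ is admissible.
It satisfies \eqref{eq:discs} because
$\langle\mathbf a+v\mathbf b,\mathbf a+v\mathbf b\rangle=1-|v|^2$.

Let $\wt F$ be given by Theorem \ref{th:exact}. Then $\tilde f=\pi\circ\wt F$ is real analytic on
$\overline M$, and by (T3) it is a proper conformal superminimal immersion on $M$.
Write the hyperbolic metric as $\phi^{-2}\bar g$, with $\bar g$ Euclidean and $\phi=(1-|q|^2)/2$.
On $bM$ we have $d(\phi\circ\tilde f)\ne0$, and $\tilde f$ is conformal there by continuity.
Hence it is an immersion on $\overline M$. Minimality means that the mean curvature vector
$\bar H$ with respect to $\bar g$ satisfies $\phi\bar H=-2(\bar\nabla\phi)^\perp$. So the normal
component $(\bar\nabla\phi)^\perp$ vanishes on $bM$, and the intersection with $b\B$ is orthogonal.
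\end{proof}

\section{Proof of Theorem \ref{th:general}\,(a)}\label{sec:proper}

Let $X$ be a self-dual Einstein four-manifold with a $2$-convex exhaustion $\varrho$, and set
$\rho=\varrho\circ\pi$ on its twistor space $Z$. We push the boundary of a curve outwards along small
discs on which $\rho$ increases, as was done for holomorphic curves in \cite{DF}.

\begin{lemma}\label{lem:push}
Let $F$ be a Legendrian immersion of $\overline M$ with $\rho\circ F>0$ on $bM$. Given a compact set
$L\subset M$ and numbers $c,\epsilon>0$, there is a Legendrian immersion $\wt F$ of $\overline M$
which interpolates $F$, is $\epsilon$-close to it in $\Cscr^1(L)$, and satisfies
\[
	\rho\circ\wt F>c\ \text{ on }bM,\qquad\rho\circ\wt F>\rho\circ F-\epsilon\ \text{ on }\overline M.
\]
\end{lemma}

\begin{proof}
Let $c_0=\min_{bM}\rho\circ F$, and choose $c_1>\max\{c+2,\max_{bM}\rho\circ F\}$.
The set $Z_0=\{c_0\le\rho\le c_1\}$ is compact.

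Let $Z^*$ be $Z$ with the conjugate complex structure. The diagonal has a Stein neighbourhood in
$Z\times Z^*$ \cite{Grauert}. By Cartan's Theorem A, there are holomorphic sections
$V_j(z',z)\in\xi_{z'}$, $j=1,\ldots,m$, on this neighbourhood such that the vectors $V_j(z,z)$ span
$\xi_z$ for all $z\in Z_0$. For $\alpha,\beta\in\C^m$, let $\gamma=\gamma_{z,\alpha,\beta}$ be the
solution of
\[
	\gamma'(v)=\sum_j(\alpha_j+v\beta_j)V_j(\gamma(v),z),\qquad\gamma(0)=z.
\]
This is a germ of a holomorphic Legendrian curve, depending real analytically on $(z,\alpha,\beta)$.

For $z\in Z_0$ the form $\di\rho_z$ does not vanish on $\xi_z$, so $\xi_z\cap\ker\di\rho_z$ is a
complex line. Consider the compact set of pairs $(z,e)$, where $z\in Z_0$ and $e$ is a unit vector in
this line. Choose a continuous function $\alpha(z,e)$ with $\sum\alpha_jV_j(z,z)=e$. Then
\[
	\rho(\gamma(v))=\rho(z)+\Re(Qv^2)+\Lambda|v|^2+O(|v|^3),
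\]
where $\Lambda$ is the Levi form of $\rho$ on $e$ and
$Q=Q_0(z,\alpha)+\di\rho_z\bigl(\sum\beta_jV_j(z,z)\bigr)$ for a continuous function $Q_0$.
Choose $\beta(z,e)$ continuously so that $Q=0$. The surface $\pi\circ\gamma$ is minimal and tangent to
a level set of $\varrho$ at $v=0$, so $\Lambda>0$ by \eqref{eq:laplace}. By compactness there are
$t_0,\delta>0$ such that all these curves are immersions on $3t_0\cd$ and
\[
	\delta|v/t_0|^2\le\rho(\gamma(v))-\rho(z)\le\tfrac12|v/t_0|\qquad\text{for }|v|\le t_0.
\]

Now let $F_1$ be any Legendrian immersion of $\overline M$ with $c_0\le\rho\circ F_1<c_1$ on $bM$, and
put $m_1=\min_{bM}\rho\circ F_1$. Choose $e$ continuously along $z=F_1(u)$, $u\in bM$, and set
$t(u)=t_0\min\{1,c_1-\rho(z)\}$. The discs
\[
	v\longmapsto\gamma_{z,\alpha,\beta}(tv)=\gamma_{z,t\alpha,t^2\beta}(v),\qquad |v|\le1,
\]
lie in $\{\rho(z)\le\rho<c_1\}$. On their boundaries we have $\rho\ge\min\{m_1+\delta,c_1-1\}$.

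Approximate $t\alpha$ and $t^2\beta$ by real analytic functions of $u\in bM$, and add a small generic
constant vector to the first one. By Sard's theorem, the tangent lines of the discs at their centres
are then different from those of $F_1$. This gives an admissible family along $F_1$.
Let $\epsilon'>0$ be given. If the approximations are close enough, Theorem \ref{th:RH} yields a
Legendrian immersion $F_2$ which interpolates $F_1$, is $\epsilon'$-close to it in $\Cscr^1(L)$, and
satisfies $\rho\circ F_2>\rho\circ F_1-\epsilon'$ on $\overline M$ and
\[
	\min\{m_1+\delta/2,\,c+1\}<\rho\circ F_2<c_1\quad\text{on }bM.
\]
The number $\delta$ does not depend on $F_1$. Starting from $F$, we therefore get $\rho>c$ on $bM$
after at most $n=\lceil2c/\delta\rceil+1$ such steps. Taking $\epsilon'=\epsilon/n$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}\,(a)]
Let $F_0$ be a Legendrian immersion of $\overline M$ approximating and interpolating the lift of $f$.
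We may assume that $\rho\circ F_0>0$ on $bM$. This is clear if $f(bM)\cap K=\varnothing$. In the other
case, apply Lemma \ref{lem:GP} to the preimage of $K$ in $\P(\xi)$.

Let $L_1\subset L_2\subset\cdots$ be a normal exhaustion of $M$ by compact sets. Lemma \ref{lem:push}
gives Legendrian immersions $F_n$ interpolating $F_0$ such that $F_n$ is $\epsilon_n$-close to
$F_{n-1}$ in $\Cscr^1(L_n)$ and
\begin{equation}\label{eq:induction}
	\rho\circ F_n>n\ \text{ on }bM,\qquad
	\rho\circ F_n>\rho\circ F_{n-1}-\epsilon_n\ \text{ on }\overline M.
\end{equation}
We choose each $\epsilon_n<2^{-n}$ so small that the sequence converges to a Legendrian immersion
$\wt F:M\to Z$ as close to $F_0$ on $L_1$ as desired. Since $\rho\circ\wt F\ge\rho\circ F_n-1$ for
every $n$, the function $\rho\circ\wt F$ tends to infinity at $bM$. Thus $\tilde f=\pi\circ\wt F$ is
proper.
\end{proof}

\section{Conformally compact manifolds}\label{sec:CC}

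Let $g=\phi^{-2}\bar g$ be a conformally compact Einstein metric on $X$, scaled so that $\Ric=-3g$.
Then $\nu=\bar\nabla\phi$ has unit length along the boundary $Y$ of $\overline X$.
For $U=1/\phi$, the formula for a conformal change of metric gives
\begin{equation}\label{eq:U}
	\Hess_g\,U=U\bigl(|d\phi|_{\bar g}^2\,g-\phi^{-1}\Hess_{\bar g}\,\phi\bigr)
	=U\bigl(g+O(\phi)\bigr),\qquad|dU|_g=U\bigl(1+O(\phi)\bigr),
\end{equation}
where the errors are measured with respect to $g$. Hence $\varrho=\max\{0,U-U_0\}$ is a $2$-convex
exhaustion for every large constant $U_0$.

\begin{proof}[Proof of Theorem \ref{th:types}]
(a) Let $D_1,D_2,\ldots$ be the discs, and let $M_n$ be the complement of $\bigcup_{i\le n}D_i$.
(If there are finitely many discs, the sequence $M_n$ is eventually constant.)
Compose a small multiple of a holomorphic immersion $\tau:\overline{M}_1\to\C$ with a Legendrian disc
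in $\{\rho>2\}$. This gives a Legendrian immersion $F_0$ of $\overline{M}_1$ with $\rho\circ F_0>2$.

We repeat the induction of Sect.\ \ref{sec:proper}, applying Lemma \ref{lem:push} to $F_{n-1}$ on the
bordered surface $M_n$. This is allowed, since $\rho\circ F_{n-1}>1$ on $\overline{M}_n$. We obtain
\eqref{eq:induction} with $M_n$ in place of $M$, and a limit immersion $\wt F:M\to Z$ with
$\rho\circ\wt F\ge\rho\circ F_n-1$. A boundary point of $M$ lies in some $bD_i$, hence in $bM_n$ for
all $n\ge i$. So $\rho\circ\wt F$ tends to infinity at this point, and $\wt F$ is proper.

(b) By \eqref{eq:U}, the trace of $\Hess_g(U^{-1/2})$ on any two-plane is at most
$U^{-1/2}(-1+\frac34+O(\phi))$, which is negative near $Y$. Let $f$ be a proper conformal minimal
immersion. By \eqref{eq:laplace}, the function $U^{-1/2}\circ f$ is positive and superharmonic near a
puncture, and it tends to zero there. It then extends superharmonically across the puncture with the
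value zero, which contradicts the minimum principle.

The last statement follows since an open Riemann surface of finite topological type without punctures
is a bordered Riemann surface \cite[Theorem 8.1]{Stout}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}\,(b)]
Extend $\bar g$ and $\phi$ real analytically to a connected collar neighbourhood $\wh X$ of
$\overline X$. The same half of the Weyl tensor vanishes on $\wh X$. By (T1), $Z$ is the domain
$\{\phi\circ\pi>0\}$ in the twistor space $\pi:\wh Z\to\wh X$ of $\bar g$. We shall apply
Theorem \ref{th:exact} on $\wh Z$ to the function $-\phi\circ\pi$.

\smallskip
\noindent{\em Step 1: extension of $\xi$.}
This goes back to LeBrun \cite{LeBrun}; we include the argument. Let $\Theta_g$ be the projection of
$TZ$ onto the vertical bundle along $\xi$, and define $\Theta_{\bar g}$ in the same way on $\wh Z$.
Write $(\nu\wedge V)W=\bar g(\nu,W)V-\bar g(V,W)\nu$. The Levi-Civita connections are related by
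$\nabla_V=\bar\nabla_V-\phi^{-1}(d\phi(V)\,\mathrm{Id}+\nu\wedge V)$. Hence, at a point $J\in Z$,
\[
	\phi\,\Theta_g=\phi\,\Theta_{\bar g}-[\nu\wedge d\pi(\cdot),J].
\]
The right hand side is real analytic on $\wh Z$. It is complex linear on $Z$, and hence everywhere.
Over $Y$ it vanishes on vertical vectors. It does not vanish identically there, because $\nu\wedge V$
does not commute with $J$ if $V\ne0$ is orthogonal to $\nu$ and $J\nu$. So its kernel is a real
analytic extension of $\xi$, which is holomorphic by analytic continuation. The fibres of $\pi$ over
$Y$ are Legendrian for this extension.

\smallskip
\noindent{\em Step 2: discs near the boundary.}
Let $e\in T_qY$ be a unit vector and $J\in\pi^{-1}(q)$. Follow the geodesic of $Y$ with initial
velocity $e$ for time $s$, and let $\sigma(e,s,J)$ be the $\bar g$-parallel translate of $J$ along it.
The map $\sigma$ is real analytic, and it is holomorphic in $J$. It extends holomorphically to small
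complex $s$. The rational curves $\sigma(e,s,\cdot)$ are immersed, and they are Legendrian by the
identity principle.

By (T1), the derivative of $t\mapsto\pi(\sigma(e,it,J))$ at $t=0$ equals $Je$. Therefore
\[
	\phi\bigl(\pi(\sigma(e,it,J))\bigr)=t\,\psi(e,t,J),\qquad\psi(e,0,J)=\bar g(\nu,Je),
\]
where $\psi$ is real analytic. The map $J\mapsto Je$ identifies $\pi^{-1}(q)$ with the unit sphere in
$e^\perp$. So $\psi(e,0,\cdot)$ is a height function on this sphere, with its maximum at the point
$J_e$ defined by $J_ee=\nu$. For small $t>0$, the set $D_{e,t}=\{\psi(e,t,\cdot)>0\}$ is thus a disc
containing $J_e$. The function $\psi(e,t,\cdot)$ is noncritical on its boundary, and
$-J_e\notin\overline D_{e,t}$.

The map $(e,t)\mapsto\sigma(e,it,J_e)$ is a diffeomorphism from $\{t=0\}$ onto $\pi^{-1}(Y)$, and the
$t$-derivative of $\phi\circ\pi$ along it equals $1$ at $t=0$. Hence, for some $t_0>0$, it maps
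$\{0<t<t_0\}$ by a real analytic diffeomorphism onto a set $Z'\subset Z$ with compact complement in
$Z$. The tangent lines of the curves $\sigma(e,it,\cdot)$ at $J_e$ form a smooth section $\Sigma$ of
$\P(\xi)$ over $Z'$.

\smallskip
\noindent{\em Step 3: an admissible family.}
As in Sect.\ \ref{sec:proper}, and by Lemmas \ref{lem:push} and \ref{lem:GP}, we may assume that
$F(bM)\subset Z'$ and that the tangent lines of $F$ along $bM$ avoid $\Sigma$. On $bM$ we can then write
$F(u)=\sigma(e,it,J_e)$ with real analytic functions $e(u)$ and $t(u)$. Choose affine coordinates on
the corresponding fibres, real analytic in $u$, in which $J_e=0$ and $-J_e=\infty$. Let
$m(u,\cdot):\D\to D_{e(u),t(u)}$ be the Riemann map with $m(u,0)=0$ and $\di_vm(u,0)>0$.

We check that $m$ is real analytic near $bM\times\cd$. Write the equation of the boundary curve as
$\Psi(u,m,\bar m)=0$, with $\Psi$ holomorphic. Consider the operator
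$m\mapsto\Psi(u,m,\bar m)|_{b\D}$ on the space of holomorphic functions of class
$\Cscr^{1,1/2}(\cd)$ with $m(0)=0$ and $m'(0)\in\R$. Its derivative at the Riemann map sends
$vm'\mu$, where $\mu(0)\in\R$, to $\Re\mu$ times a nowhere vanishing function. So it is an
isomorphism onto $\Cscr^{1,1/2}(b\D,\R)$. By the implicit function theorem, $u\mapsto m(u,\cdot)$ is
real analytic with values in this space, and hence extends holomorphically to $u$ near $bM$.
For such $u$ and $|v|=1$ we have
\[
	\Psi\Bigl(u,m(u,v),\overline{m(1/\bar u,1/\bar v)}\Bigr)=0.
\]
Solving this equation for the second argument continues $m$ across $|v|=1$.

It follows that $h(u,v)=\sigma(e(u),it(u),m(u,v))$ is an admissible family along $F$ which satisfies
\eqref{eq:discs} for the function $-\phi\circ\pi$. Theorem \ref{th:exact} gives $\wt F$, and
$\tilde f=\pi\circ\wt F$ has the stated properties by the last paragraph of the proof of
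Theorem \ref{th:main}.
\end{proof}

\begin{example}\label{ex:sharp}
Let $(W,g_W)$ be a closed oriented hyperbolic three-manifold. The metric $g=dt^2+\cosh^2t\,g_W$ on
$X=\R\times W$ is hyperbolic. Putting $\sinh t=\tan s$ gives $g=(ds^2+g_W)/\cos^2s$, so $X$ has a
real analytic conformal compactification. The function $|t|$ is a $2$-convex exhaustion with core
$\{0\}\times W$.

Let $f:\D\to X$ be a proper conformal minimal immersion. Since $\D$ has one end, $t\circ f$ tends to
$+\infty$ or to $-\infty$ at $b\D$; say to $+\infty$. We have $\Hess(\sinh t)=(\sinh t)\,g$, so by
\eqref{eq:laplace} the function $\sinh(t\circ f)$ has no negative minimum. Thus $t\circ f$ does not
change sign. Hence a small totally geodesic disc on which $t$ changes sign cannot be approximated by
proper minimal discs.
\end{example}

\section{Proof of Corollary \ref{cor:ball}}\label{sec:ball}

By Theorem \ref{th:general}, it suffices to show that the distance from the centre is a $2$-convex
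exhaustion. For nonpositive sectional curvature this follows from the Hessian comparison theorem.
The other case is covered by the next proposition, which does not use self-duality. The monotonicity
of the quotients $a_i/a_j$ in its proof has also been used by Li \cite{Li}.

\begin{proposition}
Let $g$ be a complete metric of the form \eqref{eq:diag} on $\B$ with $\Ric=-3g$. Then the sum of
any two of the principal curvatures $k_i=a_i'/a_i$ of the sphere $\{t=\mathrm{const}>0\}$ is positive.
\end{proposition}

\begin{proof}
Put $V=a_1a_2a_3$ and $H=V'/V=k_1+k_2+k_3$. For $\{i,j,l\}=\{1,2,3\}$, the Einstein equations give
\begin{equation}\label{eq:Einstein}
	\frac{(Vk_i)'}{V}=3+2\,\frac{a_i^4-(a_j^2-a_l^2)^2}{V^2},\qquad H'=3-k_1^2-k_2^2-k_3^2.
\end{equation}
The functions $a_i$ are real analytic on $(0,\infty)$, and $a_i/t\to1$, $a_i'\to1$ as $t\to0$.
Since $H'\le3-H^2/3$ on $(0,\infty)$, we have $H\ge-3$, and $H$ is bounded on $[1,\infty)$.

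For $\lambda=\log(a_i/a_j)$ we get from \eqref{eq:Einstein} that
\begin{equation}\label{eq:ratio}
	(V\lambda')'=\frac4V\,(a_i^2-a_j^2)(a_i^2+a_j^2-a_l^2).
\end{equation}
On an interval $(0,T)$ on which the last factor is positive, we have $(V\lambda\lambda')'\ge0$, so
$\lambda^2$ is nondecreasing. By analyticity, $\lambda$ either vanishes identically or has no zeros
there. We may thus number the functions so that $a_1\ge a_2,a_3$ near $t=0$. For $i=1$ the last factor
in \eqref{eq:ratio} is positive as long as these inequalities hold. Hence they hold for all $t$, and
$a_1/a_2$ and $a_1/a_3$ are nondecreasing. So $k_1\ge k_2,k_3$, and it remains to prove that
$\chi=k_2+k_3$ is positive.

Put $p=a_1/(a_2a_3)$. From \eqref{eq:Einstein} we obtain
\begin{equation}\label{eq:chi}
	(V\chi)'=-4Vp^2Q,\qquad Q=1-\frac{a_2^2}{a_1^2}-\frac{a_3^2}{a_1^2}-\frac{3}{2p^2}.
\end{equation}
Moreover, $(\log p)'=k_1-\chi\ge-\chi/2$. Thus $p$ and $Q$ are nondecreasing wherever $\chi\le0$.

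Suppose that $\chi$, which is positive near $0$, has a first zero $t_0$. Then $Q(t_0)\ge0$ by
\eqref{eq:chi}. In particular $a_1(t_0)>a_2(t_0)$, so $k_1(t_0)>k_2(t_0)$ by \eqref{eq:ratio}, and
hence $Q'(t_0)>0$. It follows that $Q>0$ and $\chi<0$ just after $t_0$. By \eqref{eq:chi} and the
monotonicity of $Q$, both inequalities persist for all $t>t_0$.

Fix $t_1>\max\{t_0,1\}$. For $t\ge t_1$ we have $Q\ge Q(t_1)>0$. Since $H$ is bounded, the quotient
$V(s)/V(t+1)$ is bounded below by a positive constant for $s\in[t,t+1]$. Integrating \eqref{eq:chi}
over this interval gives
\[
	\chi(t+1)\le-c\,p(t)^2\le-c\,p(t_1)^2
\]
for some $c>0$. The inequality $(\log p)'\ge-\chi/2$ now shows that $p\to\infty$, and therefore
$\chi\to-\infty$. But then $H'\le3-\chi^2/2\to-\infty$, which contradicts $H\ge-3$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AF19} A.~Alarc\'on and F.~Forstneri\v c, Darboux charts around holomorphic Legendrian curves
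and applications, {\em Int. Math. Res. Not.} (2019), no.~3, 893--922.

\bibitem{AF21} A.~Alarc\'on and F.~Forstneri\v c, The Calabi-Yau problem for Riemann surfaces with
finite genus and countably many ends, {\em Rev. Mat. Iberoam.} 37 (2021), 1399--1412.

\bibitem{AFL} A.~Alarc\'on, F.~Forstneri\v c, and F.~J.~L\'opez, Holomorphic Legendrian curves,
{\em Compos. Math.} 153 (2017), 1945--1986.

\bibitem{AHS} M.~F.~Atiyah, N.~J.~Hitchin, and I.~M.~Singer, Self-duality in four-dimensional
Riemannian geometry, {\em Proc. Roy. Soc. London Ser. A} 362 (1978), 425--461.

\bibitem{BS} H.~Behnke and K.~Stein, Entwicklung analytischer Funktionen auf Riemannschen Fl\"achen,
{\em Math. Ann.} 120 (1949), 430--461.

\bibitem{Biquard} O.~Biquard, M\'etriques autoduales sur la boule, {\em Invent. Math.} 148 (2002),
545--607.

\bibitem{Bryant} R.~L.~Bryant, Conformal and minimal immersions of compact surfaces into the
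$4$-sphere, {\em J. Differential Geom.} 17 (1982), 455--473.

\bibitem{Cerne} M.~\v Cerne, Nonlinear Riemann-Hilbert problem for bordered Riemann surfaces,
{\em Amer. J. Math.} 126 (2004), 65--87.

\bibitem{CF} M.~\v Cerne and M.~Flores, Generalized Ahlfors functions,
{\em Trans. Amer. Math. Soc.} 359 (2007), 671--686.

\bibitem{DF} B.~Drinovec Drnov\v sek and F.~Forstneri\v c, Holomorphic curves in complex spaces,
{\em Duke Math. J.} 139 (2007), 203--253.

\bibitem{ES} J.~Eells and S.~Salamon, Twistorial construction of harmonic maps of surfaces into
four-manifolds, {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 12 (1985), 589--640.

\bibitem{FMerg} F.~Forstneri\v c, Mergelyan approximation theorem for holomorphic Legendrian curves,
{\em Anal. PDE} 15 (2022), 983--1010.

\bibitem{F} F.~Forstneri\v c, Proper superminimal surfaces of given conformal types in the hyperbolic
four-space, arXiv:2005.02201.

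\bibitem{FG} F.~Forstneri\v c and J.~Globevnik, Discs in pseudoconvex domains,
{\em Comment. Math. Helv.} 67 (1992), 129--145.

\bibitem{Friedrich84} T.~Friedrich, On surfaces in four-spaces, {\em Ann. Global Anal. Geom.} 2 (1984),
257--287.

\bibitem{Friedrich97} T.~Friedrich, On superminimal surfaces, {\em Arch. Math. (Brno)} 33 (1997), 41--56.

\bibitem{GL} C.~R.~Graham and J.~M.~Lee, Einstein metrics with prescribed conformal infinity on the
ball, {\em Adv. Math.} 87 (1991), 186--225.

\bibitem{Grauert} H.~Grauert, On Levi's problem and the imbedding of real-analytic manifolds,
{\em Ann. of Math. (2)} 68 (1958), 460--472.

\bibitem{GN} R.~C.~Gunning and R.~Narasimhan, Immersion of open Riemann surfaces,
{\em Math. Ann.} 174 (1967), 103--108.

\bibitem{Hitchin} N.~J.~Hitchin, Twistor spaces, Einstein metrics and isomonodromic deformations,
{\em J. Differential Geom.} 42 (1995), 30--112.

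\bibitem{LeBrun} C.~LeBrun, $\mathcal H$-space with a cosmological constant,
{\em Proc. Roy. Soc. London Ser. A} 380 (1982), 171--185.

\bibitem{Li} G.~Li, On uniqueness and existence of conformally compact Einstein metrics with
homogeneous conformal infinity, arXiv:1712.06215.

\bibitem{Pedersen} H.~Pedersen, Einstein metrics, spinning top motions and monopoles,
{\em Math. Ann.} 274 (1986), 35--59.

\bibitem{Siu} Y.-T.~Siu, Every Stein subvariety admits a Stein neighborhood,
{\em Invent. Math.} 38 (1976), 89--100.

\bibitem{Stout} E.~L.~Stout, Bounded holomorphic functions on finite Riemann surfaces,
{\em Trans. Amer. Math. Soc.} 120 (1965), 255--285.

\bibitem{Svetina} A.~Svetina, Holomorphic Legendrian curves in convex domains, arXiv:2409.04197.

\end{thebibliography}

\end{document}
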